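\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{question}{Question}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The optimal bound for the quotient of Milnor and Tjurina numbers]{On the optimal bound for the quotient of Milnor and Tjurina numbers of plane curves and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the supremum of $\mu/\tau$ over the isolated complete intersection singularities of dimension $n$ and fixed codimension $r$ is $\sqrt{\frac{\pi}{6}(n+2r+\frac3{10})}+O(1/n)$, and that $\mu/\tau<\sqrt{n+5r}$ for all $n$ and $r$. For plane curves we sharpen the inequality $\mu/\tau<4/3$ to $\mu-\tau\le\lfloor(\sqrt\mu-1)^2/4\rfloor$, which is attained for infinitely many values of $\mu$.
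\end{abstract}
\maketitle

\section{Introduction}

Let $f=(f_1,\dots,f_r)$ define an isolated complete intersection singularity (ICIS) $(X,0)\subset(\C^N,0)$ of dimension $n=N-r\geq1$. We always assume that $X$ is singular at $0$. Its Milnor and Tjurina numbers are
\[
\mu=\operatorname{rk}H_n(\text{Milnor fiber}),\qquad \tau=\dim_\C\coker\big(Df\colon\OO_{X,0}^N\to\OO_{X,0}^r\big).
\]
One has $\tau\le\mu$ by the work of Greuel \cite{Gr80} and of Looijenga and Steenbrink \cite{LS}. In the opposite direction, Almir\'on \cite{Al} proved that $\mu/\tau<4/3$ for plane curves, answering a question of Dimca and Greuel \cite{DG}. He asked for the optimal bound in every dimension and codimension \cite[Problem 1]{Al}, which amounts to the following.

\begin{prob}\label{problem}
Determine the supremum $C(n,r)$ of $\mu/\tau$ over all ICIS of dimension $n$ in $\C^{n+r}$.
\end{prob}

For hypersurfaces, Liu \cite{Liu} showed that $C(n,1)\le n+1$, and Ma and Zuo \cite{MZ} recently found the exact value of $C(n,1)$ (Theorem \ref{thm:MZ}). For curves, $C(1,r)\le2$; see \cite{DG}. We know of no published estimate of $C(n,r)$ for $n\ge3$ and $r\ge2$.

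Our main result (Theorem \ref{thm:main}) solves Problem \ref{problem} in each codimension, up to an error that tends to zero with the dimension. For fixed $r$,
\[
C(n,r)=C(n+2r-2,1)+O\Big(\frac1n\Big)=\sqrt{\frac\pi6\Big(n+2r+\frac3{10}\Big)}+O\Big(\frac1n\Big).
\]
Consecutive hypersurface constants differ by a quantity of order $n^{-1/2}$, so the index $n+2r-2$ is exact: each additional equation counts as two additional dimensions. In particular, for large $N$ the quotient $\mu/\tau$ of an ICIS in $\C^N$ can exceed that of every hypersurface in $\C^N$. On the way we obtain an explicit inequality for every ICIS (Theorem \ref{thm:all}), which gives
\[
\mu/\tau<\sqrt{n+5r}.
\]
We do not determine the exact value of $C(n,r)$ for a given $n$ when $r\ge2$.

For plane curves the constant $4/3$ cannot be lowered, but the inequality can be sharpened. We prove (Theorem \ref{thm:plane}) that every reduced plane curve singularity satisfies
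\[
\mu-\tau\le\big\lfloor\tfrac14(\sqrt\mu-1)^2\big\rfloor,
\]
and that equality occurs for infinitely many $\mu$. For branches, the minimal Tjurina number in an equisingularity class is known \cite{AABM,GH}, and Genzmer and Hernandes \cite{GH} deduced a lower bound for $\tau$ in terms of $\mu$. Our proof does not use those formulas and allows any number of branches.

From Ma and Zuo we take the idea of reducing modulo $p$ and counting monomials in a slab of a cube. They derive it from lower bounds for Hilbert--Kunz multiplicities such as \cite{MT}. It needs a parameter ideal together with one element integral over it, whereas for $r\ge2$ we have a module. We therefore pass to the function $\sum y_if_i$ on $\mathbb A^N\times\PP^{r-1}$ (the Cayley trick). To recover $\tau$ from Frobenius powers on this space we use the vector bundles of Eisenbud and Schreyer \cite{ES09}, as L.~Ma did in his work on Lech's conjecture \cite{Ma}. The resulting integral dependence holds only after dividing the equations by a linear form, and the main step is a deformation that makes the cost of this division small. The module presenting $\tau$ over the ambient ring is also used by Morgado and Seade \cite{MS}, to give a formula for $\mu$.

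\section{Remarks on lengths in positive characteristic}\label{sec:lengths}

We write $\ell$ for length, $\m$ for the ideal of the origin, and $I_r(A)$ for the ideal of $r\times r$ minors of a matrix $A$. We refer to \cite{HS} for integral closure and Buchsbaum--Rim multiplicities. By finite determinacy, all singularities will be defined by polynomials.

To \emph{reduce modulo $p$} means to spread finitely many data over a finitely generated $\mathbb Z$-algebra and pass to a general geometric closed fiber, of large characteristic $p$. This preserves finitely many given lengths at the origin, equations of integral dependence, resolutions and exact sequences. The letter $q$ always denotes a large power of $p$. Since Frobenius is flat, raising the entries of a presentation matrix over a polynomial ring in $N$ variables to the $q$-th power multiplies local lengths by $q^N$.

\subsection{The constants}
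Let $u_1,u_2,\dots$ be independent random variables, uniform on $[-\frac12,\frac12]$. For $\lambda\ge1$ put
\begin{align*}
c_{n,r}(\lambda)&=\operatorname{Prob}\Big(\big|u_1+\dots+u_{n+r-1}+\lambda(u_{n+r}+\dots+u_{n+2r-1})\big|\le\tfrac12\Big)\\
&=\frac1\pi\int_{\mathbb R}\Big(\frac{\sin v}{v}\Big)^{n+r}\Big(\frac{\sin\lambda v}{\lambda v}\Big)^{r}dv .
\end{align*}

\begin{theorem}[\cite{MZ}]\label{thm:MZ}
One has $C(n,1)=1/c_{n,1}(1)$.
\end{theorem}

The first values are $4/3$, $3/2$ and $192/115$. Note that $c_{n,r}(1)=c_{n+2r-2,1}(1)$.

Adding one more uniform variable, we see that $c_{n,r}(\lambda)$ is the maximum of a symmetric unimodal density of variance $(n+r+\lambda^2r)/12$. Hence it is nonincreasing in $r$. A density bounded by $c$ has variance at least $1/(12c^2)$, so
\begin{equation}\label{eq:variance}
c_{n,r}(2)\ge(n+5r)^{-1/2}.
\end{equation}
For fixed $r$, Laplace's method gives
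\begin{equation}\label{eq:laplace}
c_{n,r}(1)=\sqrt{\frac{6}{\pi(n+2r)}}\Big(1-\frac{3}{20(n+2r)}+O(n^{-2})\Big),
\end{equation}
and also $\int v^2|\sin v/v|^n\,dv=O(n^{-3/2})$. For $1\le\lambda\le2$, the derivative of $(\sin\lambda v/\lambda v)^r$ with respect to $\lambda$ is $O(v^2)$. Thus there is a constant $b_r>0$ such that, for large $n$,
\begin{equation}\label{eq:lip}
c_{n,r}(\lambda)\ge c_{n,r}(1)\big(1-b_r(\lambda-1)/n\big)\qquad(1\le\lambda\le2).
\end{equation}

\subsection{A Frobenius length for modules}
Let $\Bbbk$ be algebraically closed of characteristic $p$, let $R=\Bbbk[x_1,\dots,x_N]$, and let $y_1,\dots,y_r$ be coordinates on $\PP^{r-1}$. Consider $f=(f_1,\dots,f_r)\in R^r$ and an $r\times(N-1)$ matrix $A_0$ over $R$. We encode the matrix by the linear forms $g=(g_1,\dots,g_{N-1})=yA_0$. Let $a$ be an isolated point of the scheme defined by $(f)+I_r(A_0)$, and let $e_a(f,g)$ be the length of this scheme at $a$. The minors have height at most $n$, so $V(f)$ is a complete intersection of dimension $n$ at $a$.

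Let $\pi\colon(\PP^1)^{r-1}\to\PP^{r-1}$ be the symmetrization map, and put
\[
\mathcal U=\pi_*\OO(q-1,2q-1,\dots,(r-1)q-1),\qquad U_0=H^0(\mathcal U),\qquad U_1=H^0(\mathcal U(q)).
\]
The bundle $\mathcal U$ has rank $(r-1)!$, and $\dim U_0=(r-1)!\,q^{r-1}$. By the K\"unneth formula, $\mathcal U(-iq)$ has no cohomology for $1\le i\le r-1$. Therefore the direct image of $\mathcal U$ under $y\mapsto y^q$ is a trivial bundle \cite[Proposition 2.1]{ES03}. In particular
\begin{equation}\label{eq:ulrich}
U_1=y_1^qU_0\oplus\dots\oplus y_r^qU_0 .
\end{equation}

\begin{defin}
Let $H=(H_q)$ be a sequence with $H_q\in R[y]$ homogeneous of degree $q$ in $y$. Let $T_q$ be the quotient of $R\otimes U_1$ by the submodules $f_i^q(R\otimes U_1)$, $g_j^q(R\otimes U_0)$ and $H_q(R\otimes U_0)$. We set
\[
L_a(f,g,H)=\liminf_{q\to\infty}\frac{\ell\big((T_q)_a\big)}{q^N\dim U_0}.
\]
We call $H$ \emph{$\lambda$-adapted} to $(f,g)$ at $a$ if there is a constant $c$ such that, for all $q$,
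\[
H_q\in\big(f^\alpha g^\beta:\ \lambda|\alpha|+|\beta|\ge q-c\big)\,\OO_{\mathbb A^N,a}[y].
\]
\end{defin}

We will use two properties of $L_a$. First, let $h\in R[y]$ be linear in $y$, and define the $r\times N$ matrix $A$ by $yA=(g,h)$. If $H_q=h^q$, then by \eqref{eq:ulrich} the module $T_q$ is a sum of $\dim U_0$ copies of the Frobenius pull-back of $\coker A\otimes R/(f)$. Hence
\begin{equation}\label{eq:tau}
L_a\big(f,g,(h^q)\big)=\ell\big((\coker A\otimes R/(f))_a\big).
\end{equation}

Second, let $\tilde g$ and $\tilde H$ depend polynomially on a parameter $s$ and reduce to $g$ and $H$ at $s=0$. Regard them as data over an algebraic closure $\Bbbk'$ of $\Bbbk((s))$. Summing over the $\Bbbk'$-points $a'$ that specialize to $a$, we have
\begin{equation}\label{eq:semi}
e_a(f,g)=\sum_{a'}e_{a'}(f,\tilde g),\qquad L_a(f,g,H)\ge\sum_{a'}L_{a'}(f,\tilde g,\tilde H).
\end{equation}
Indeed, after completion at $(a,0)$ all the modules involved are finite over $\Bbbk[[s]]$, which gives the inequality. The determinantal ring is Cohen--Macaulay of dimension one, hence free over $\Bbbk[[s]]$, which gives the equality.

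\begin{proposition}\label{prop:key}
If $H$ is $\lambda$-adapted to $(f,g)$ at $a$, then $L_a(f,g,H)\ge c_{n,r}(\lambda)\,e_a(f,g)$.
\end{proposition}

\begin{proof}
We first reduce to the case where $A_0(a)$ has rank $r-1$. After multiplying $H_q$ by an element of $R$ not vanishing at $a$, write $H_q=\sum b_{\alpha\beta}f^\alpha g^\beta$, with $\lambda|\alpha|+|\beta|\ge q-c$ and with $b_{\alpha\beta}\in R[y]$ homogeneous of degree $q-|\beta|$. Replace $g$ in this expression by $\tilde g=g-s\,yC$, where $C$ is a constant matrix. The resulting sequence is $\lambda$-adapted to $(f,\tilde g)$ everywhere. Matrices of rank at most $r-2$ have codimension $2(n+1)>n$. So for general $C$ the matrix $A_0-sC$ has rank at least $r-1$ at all the points $a'$ of $V(f)$. The reduction now follows from \eqref{eq:semi}.

In that case $(\coker A_0\otimes R/(f))_a$ is cyclic. Hence the subscheme $V=V(f,g)$ of $\operatorname{Spec}\OO_a\times\PP^{r-1}$ is supported at one point $b$ and has length $e_a$, and the map $\OO_a\otimes H^0(\OO(1))\to H^0(\OO_V(1))$ is surjective. The Frobenius direct image of $\OO\boxtimes\mathcal U$ is trivial. By the projection formula, the restriction map
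\[
\OO_a\otimes U_1\longrightarrow\mathcal U(q)\otimes B,\qquad B=\OO_b/(f_i^q,g_j^q),
\]
is a direct sum of copies of the previous map, so it is surjective. Therefore $\ell((T_q)_a)\ge(r-1)!\,\ell(B/H_qB)$.

The $n+2r-1$ elements $f_i,g_j$ are a system of parameters of the regular ring $\widehat\OO_b$, which is thus free of rank $e_a$ over $\Bbbk[[f,g]]$. Give the $f_i$ weight $\lambda$ and the $g_j$ weight $1$, and let $F^w\subset B$ be generated by the monomials in $f,g$ of weight at least $w$. Since $H_qF^w\subset F^{w+q-c}$,
\[
\ell(B/H_qB)\ge\ell(B/F^{w+q-c})-\ell(B/F^w).
\]
The right side is $e_a$ times the number of monomials with all exponents less than $q$ and weight in $[w,w+q-c)$. If this interval is centered at the mean weight, that number is $(c_{n,r}(\lambda)+o(1))\,q^{N+r-1}$.
\end{proof}

Adaptedness can be checked on valuations. The value of a tuple will mean the least value of its entries.

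\begin{lemma}\label{lem:val}
Let $\lambda=m/(m-1)$ with $2\le m<p$. Suppose that there is an integer $c$ such that
\[
v(H_q)\ge(q-c)\min\{v(f)/\lambda,\ v(g)\}
\]
for all $q$ and all discrete valuations $v$ nonnegative on $R[y]$. Then $H$ is $\lambda$-adapted to $(f,g)$.
\end{lemma}

\begin{proof}
The ring $R[y][z_1,\dots,z_r]/(z_i^m-f_i)$ is free and generically \'etale over $R[y]$, hence reduced. Let $I=(z)^{m-1}+(g)$. The hypothesis gives $H_q\in\overline{I^{q-c}}$. By Rees's theorem \cite[Chapter 9]{HS}, $H_q\in I^{q-c'}$ with $c'$ independent of $q$. Now take the coefficient of $1$ in the basis of monomials in $z$.
\end{proof}

\section{The difference $\mu-\tau$ for plane curve singularities}\label{sec:plane}

The proof of the $4/3$ bound in \cite{Al} goes through the geometric genus of $z^2=f$. Here we apply Frobenius to logarithmic forms on the resolution of the curve.

\begin{theorem}\label{thm:plane}
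Every reduced plane curve singularity satisfies
\[
\mu-\tau\le\tfrac14(\sqrt\mu-1)^2,\qquad\text{that is,}\qquad 4\tau\ge3\mu+2\sqrt\mu-1 .
\]
\end{theorem}

\begin{proof}
We may assume $\mu>1$. Let $Y$ be the minimal embedded resolution, taken over the local ring $\OO$ of the plane. Let $E=\sum E_i$ be its exceptional divisor and $K_Y$ the relative canonical divisor. Write $\operatorname{div}f=G+\widetilde X$ with $G$ exceptional, and put
\[
\Delta=K_Y+E,\qquad B=G-\Delta .
\]
Let $\langle\, ,\rangle$ be minus the intersection form on exceptional cycles and $\|\cdot\|$ its norm. Let $\nu_i$ be the valence of $E_i$ in $E+\widetilde X$. Adjunction and A'Campo's formula \cite{AC} give
\[
\langle B,E_i\rangle=\nu_i-2,\qquad \mu-1=\langle B,G\rangle .
\]
Recall that a nonzero integral cycle $Z$ with all $\langle Z,E_i\rangle\ge0$ is the divisor of the $\m$-primary ideal $H^0(\OO_Y(-Z))$. This ideal has multiplicity $\|Z\|^2$ and colength $\frac12\langle Z,Z+K_Y\rangle$.

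\emph{Step 1: a cycle $P\ge B$ with $\|P\|\le\sqrt\mu-1$.}
By minimality every $(-1)$-curve has valence at least $3$. So each component of valence $1$ begins a dead branch: a chain of components of valence at most $2$ and self-intersection at most $-2$, disjoint from $\widetilde X$ and attached to a component of valence at least $3$. Let $Q$ be the rational cycle supported on the dead branches such that $P=B+Q$ is orthogonal to all their components. Then $Q\ge0$. Its coefficient at the attached end of a chain is the reciprocal of the determinant of the chain, hence at most $1/2$. A component with $\nu_i\ge3$ meets at most $\nu_i-1$ dead branches, so $\langle P,E_i\rangle\ge(\nu_i-3)/2$ there. Thus $\langle P,E_i\rangle\ge0$ for all $i$.

Since $\langle Q,G\rangle=\langle Q,P\rangle=0$, we get
\[
\mu-1=\langle P,G\rangle=\|P\|^2+\langle P,\Delta\rangle .
\]
Choose $j$ with $jP$ integral, and let $\theta$ be the log canonical threshold of the ideal of $jP$. Then $\theta jP\le\Delta$. Moreover $\theta^2\|jP\|^2\ge4$, by the inequality $\operatorname{lct}(\mathfrak a)^2e(\mathfrak a)\ge4$ of \cite{dFEM}. Hence $\langle P,\Delta\rangle\ge\theta j\|P\|^2\ge2\|P\|$, and $\mu\ge(\|P\|+1)^2$.

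\emph{Step 2: $\mu-\tau\le\frac14\|P\|^2$.}
The form $df$ is a nowhere vanishing section of $\Omega^1_Y(\log E)(-G)$. Indeed, $df/f$ has nonzero residues along $E$, and at a point of $E\cap\widetilde X$ we have $d(u^av)=u^a(av\,du/u+dv)$. So the Koszul complex
\[
0\to\OO_Y\to\Omega^1_Y(\log E)(-G)\to\OO_Y(-G-B)\to0
\]
is exact. Reduce modulo $p$ and pull this sequence back by Frobenius. A global section of the middle term is a pair of functions on $Y\setminus E$, hence a pair of elements of $\OO$. Since $H^1(\OO_Y)=0$, we obtain
\[
H^0\big(\OO_Y(-qG-qB)\big)\subset J_q:=\big((\partial_1f)^q,(\partial_2f)^q\big).
\]
Let $j$ be the least integer with $j\ge q/2$ and $jP$ integral, and let $\mathfrak b=H^0(\OO_Y(-jP))$. Then $f^q\mathfrak b^2\subset J_q$.

The algebra $\OO/J_q$ is Gorenstein, so it has a linear form $\rho$ for which $\rho(ab)$ is a perfect pairing. The bilinear form $\rho(f^qab)$ has rank $q^2(\mu-\tau)$, and the image of $\mathfrak b$ is isotropic for it. Therefore
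\[
q^2(\mu-\tau)\le2\,\ell(\OO/\mathfrak b)=\tfrac14q^2\|P\|^2+O(q).
\]
Letting $q\to\infty$ finishes the proof.
\end{proof}

\begin{ex}
The branches with semigroup $\langle2k+1,2k+3\rangle$ have $\mu=4k^2+4k$. The formula of \cite{AABM} gives $\tau_{\min}=3k^2+4k+1$ for them. Thus, for every $k\ge1$,
\[
\mu-\tau_{\min}=k^2-1=\big\lfloor\tfrac14(\sqrt\mu-1)^2\big\rfloor .
\]
\end{ex}

\section{Upper bounds for the quotient $\mu/\tau$ of complete intersections}\label{sec:upper}

After eliminating variables, which only lowers $r$, we may assume that all the $f_i$ lie in $\m^m$ for some $m\ge2$. Choose general linear coordinates, and put
\[
t=x_N,\qquad F=\sum y_if_i,\qquad g_j=\partial F/\partial x_j\quad(j<N),\qquad h=\partial F/\partial t .
\]
Thus $g=yA_0$, where $A_0$ consists of the first $N-1$ columns of $Df$. Let $\mu'\ge1$ be the Milnor number of $X'=X\cap\{t=0\}$; for $n=1$ this is the multiplicity of $X$ minus one. The L\^e--Greuel formula \cite{Le,Gr75} says that
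\begin{equation}\label{eq:LG}
e_0(f,g)=\mu+\mu'.
\end{equation}

The next lemma adapts to $F$ an argument from Teissier's study of general hyperplane sections \cite{Te}.

\begin{lemma}\label{lem:integral}
After multiplying $h$ by a polynomial in $x$ that does not vanish at $0$, we have in $\C[x,y]$
\begin{equation}\label{eq:integral}
th\in\overline{(f)+t\,(g)},\qquad h^m\in\overline{(f)^{m-1}+(g)^m}.
\end{equation}
\end{lemma}

\begin{proof}
On $\mathbb A^N\times\PP^{r-1}$ consider the ideal sheaves $\mathfrak j=(g,h)$ and $\mathfrak b=(f)+\m^2\mathfrak j$, which do not depend on the linear coordinates. Let $Y$ be a log resolution of $\m$, $\mathfrak j$ and $\mathfrak b$. The form $d_xF$ defines a morphism $\gamma\colon Y\to\check\PP^{N-1}$. Call a divisor $E\subset Y$ \emph{bad} if $\ord_E\mathfrak b>\ord_E(\m\mathfrak j)$. There are finitely many bad divisors. We claim that $\gamma(E)\ne\check\PP^{N-1}$ for each of them.

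Near a general point of $E=\{u=0\}$ write $x=u^a\bar x$ and $(g,h)=u^b\bar\xi$, with nonvanishing vectors $\bar x$ and $\bar\xi$. Badness means that $a>0$ and that $u^{a+b+1}$ divides every $f_i$. We have
\[
\sum y_i\,df_i=\sum\frac{\partial F}{\partial x_j}\,dx_j=u^{a+b-1}\big(a\,\bar\xi\cdot\bar x\,du+u\,\bar\xi\cdot d\bar x\big).
\]
The left side is divisible by $u^{a+b}$, so $\bar\xi\cdot\bar x=0$ on $E$. Dividing by $u^{a+b}$ and pulling back to $E$ gives $\bar\xi\cdot d\bar x=0$. Hence $\bar x\cdot d\bar\xi=0$ on $E$. So $\bar\xi$ and its derivatives along $E$ lie in the hyperplane $\bar x^\perp$, and $\gamma|_E$ is not dominant. This proves the claim.

Since $t$ is general, $[dt]$ lies in no $\gamma(E)$ with $E$ bad. We deduce that
\begin{equation}\label{eq:arc}
\ord h\ge\min\{\ord g,\ \ord f-\ord x\}
\end{equation}
along every arc in $\mathbb A^N\times\PP^{r-1}$ that starts in $\{x=0\}$ and is not contained in $V(\m\mathfrak j)$. Indeed, if \eqref{eq:arc} fails, then $\ord\mathfrak b>\ord(\m\mathfrak j)$, so the lifted arc starts on a bad divisor. Also $\ord h<\ord g$, so $\gamma$ maps its initial point to $[dt]$. This is a contradiction.

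As $g$ and $h$ are linear in $y$, \eqref{eq:arc} also holds for arcs through the origin of $\C^{N+r}$. We have $\ord t\ge\ord x$ and $\ord f\ge m\ord x$. The curve criterion \cite{LJT}, for which arcs contained in a fixed hypersurface can be ignored, now gives \eqref{eq:integral} at the origin of $\C^{N+r}$. The ideals are homogeneous in $y$, so the denominators can be chosen in $\C[x]$.
\end{proof}

This change of $h$ does not affect the length in \eqref{eq:tau}, which is $\tau$.

\begin{theorem}\label{thm:all}
If $f_1,\dots,f_r\in\m^m$ with $m\ge2$, then
\[
\tau\ge c_{n,r}\Big(\frac m{m-1}\Big)(\mu+\mu').
\]
Consequently, every ICIS satisfies $\mu<\mu+\mu'\le\sqrt{n+5r}\;\tau$.
\end{theorem}

\begin{proof}
Reduce modulo $p$. By \eqref{eq:integral} and Lemma \ref{lem:val}, the sequence $(h^q)$ is $\frac m{m-1}$-adapted. Apply Proposition \ref{prop:key} together with \eqref{eq:tau} and \eqref{eq:LG}. For the last assertion take $m=2$ and use \eqref{eq:variance}.
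\end{proof}

To reach the optimal constant we must bring $\lambda$ close to $1$ without any assumption on $m$. We will do so on all of the length $\mu+\mu'$ except for a part that is controlled by $\mu'$.

Let $\OO$ be a Cohen--Macaulay analytic local ring of dimension $\delta\geq1$, and let $e(W)$ denote the Buchsbaum--Rim multiplicity of a submodule $W\subset\OO^r$ of finite colength \cite{BR}. It does not increase when $W$ is enlarged. It is unchanged when $W$ is replaced by the span of $\delta+r-1$ general linear combinations of its generators. For a module with $\delta+r-1$ generators, it equals both the colength of the module and the colength of its ideal of maximal minors.

\begin{lemma}\label{lem:BR}
Let $W^+\subset\OO\{z\}^r$ be generated by $W$ and $z\,\OO\{z\}^r$. Then $e(W^+)\le r\,e(W)$.
\end{lemma}

\begin{proof}
Let $W_1$ be the projection of $W$ to the first $r-1$ coordinates. Then $e(W_1)=e(W_1\oplus\OO)\le e(W)$. Let the columns of a matrix $B$ be $\delta+r-1$ general combinations of generators of $W^+$, and let $\varepsilon$ be the last basis vector. In $\coker(B\,|\,z\varepsilon)$, the submodule generated by $\varepsilon$ is killed by $z$ and $I_r(B)$, so it has length at most $e(W)$. The quotient by this submodule has length $e(W_1^+)$. Hence $e(W^+)\le e(W)+e(W_1^+)$, and we conclude by induction on $r$.
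\end{proof}

\begin{proposition}\label{prop:upper}
For fixed $r$ one has $C(n,r)\le\big(1+O(n^{-3/2})\big)/c_{n,r}(1)$.
\end{proposition}

\begin{proof}
Since $c_{n,r}(1)$ is nonincreasing in $r$, we may keep the assumption $f_i\in\m^2$. Let $n$ be large, and let $W\subset\OO_{X'}^r$ be generated by the columns of $A_0$. The L\^e--Greuel formula and Theorem \ref{thm:all}, both applied to $X'$, give
\[
e(W)\le\sqrt{n+5r}\;\tau(X')\le\sqrt{n+5r}\;\mu' .
\]
By Lemma \ref{lem:BR}, a general constant $r\times(N-1)$ matrix $C$ satisfies
\begin{equation}\label{eq:eprime}
e':=\ell\big(\OO_{X'}\{z\}/I_r(A_0-zC)\big)=e(W^+)\le r\sqrt{n+5r}\;\mu'.
\end{equation}

Reduce modulo $p$, fix an integer $K\ge1$, and consider the deformation
\[
\tilde g=g-s\,t^K\,yC .
\]
The length $e_K=e_0(f,\tilde g)$ that remains at the origin is the colength of $z-st^K$ in the local ring of $\OO_X[z]/I_r(A_0-zC)$. By semicontinuity in the pencil spanned by $z$ and $t^K$, it is at most the colength of $t^K$. So $e_K\le Ke'$. The other points $a'$ in \eqref{eq:semi} have $t\ne0$, because $\tilde g=g$ on $\{t=0\}$.

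We next deform $h^q$. By \eqref{eq:integral} there is $c\ge0$ with $(th)^q\in((f)+t(g))^{q-c}$ for all $q$. Dividing by $t^q$ and substituting $g=\tilde g+st^KyC$, we obtain
\[
h^q=\sum_{|\alpha|+|\beta|+j=q-c}b_{\alpha\beta j}\;s^j\,t^{Kj-|\alpha|-c}\,f^\alpha\tilde g^\beta,\qquad b_{\alpha\beta j}\in R[y],
\]
with all terms homogeneous of degree $q$ in $y$. Let $G_q$ be the sum of the terms in which the displayed exponent of $t$ is positive. It is a polynomial divisible by $s$. Hence $H_q=h^q-G_q$, the sum of the remaining terms, is a polynomial deformation of $h^q$.

The terms of $H_q$ have $j\le(|\alpha|+c)/K$, so $(1+\frac1K)|\alpha|+|\beta|\ge q-2c$. Therefore $H$ is $(1+\frac1K)$-adapted to $(f,\tilde g)$ wherever $t\neq0$.

We claim that $H$ is $2$-adapted to $(f,\tilde g)$ at the origin. Let $v$ be a valuation nonnegative on $\Bbbk'[x,y]$, and let $w=\min\{v(f)/2,v(\tilde g)\}$. If $Kv(t)<w$, consider the terms of $H_q$. If $Kv(t)\ge w$, then $v(g)\ge w$, so $v(h)\ge w$ by \eqref{eq:integral}, and it is enough to consider the terms of $G_q$. In either case, the sign of the exponent of $t$ shows that each term considered has value at least
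\[
\Big(\frac{Kj-|\alpha|-c}{K}+2|\alpha|+|\beta|\Big)w\ge(q-2c)\,w .
\]
So $v(H_q)\ge(q-2c)w$, and the claim follows from Lemma \ref{lem:val}.

Now \eqref{eq:tau}, \eqref{eq:semi}, Proposition \ref{prop:key} and \eqref{eq:lip} give
\begin{align*}
\tau&\ge c_{n,r}(1+\tfrac1K)(\mu+\mu'-e_K)+c_{n,r}(2)\,e_K\\
&\ge c_{n,r}(1)\Big[\Big(1-\frac{b_r}{nK}\Big)(\mu+\mu')-\frac{b_r}{n}Ke'\Big].
\end{align*}
Take $K=\lfloor n/(2rb_r\sqrt{n+5r})\rfloor$. By \eqref{eq:eprime} we have $b_rKe'/n\le\mu'/2$. For large $n$ it follows that $\tau\ge c_{n,r}(1)(1-b_r/(nK))\,\mu$, and $nK$ has order $n^{3/2}$.
\end{proof}

\section{The optimal constant in fixed codimension}\label{sec:lower}

We now construct singularities that match Proposition \ref{prop:upper}. The first step allows us to choose the equations and the Jacobian matrix independently. A plane curve in characteristic $p$ with a similar feature appears in \cite[Section 3]{MZ}. From now on $R=\C[x_1,\dots,x_N]$, and $h_n$ is the complete symmetric polynomial of degree $n$.

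\begin{lemma}\label{lem:realize}
Let $\phi_1,\dots,\phi_r$ be forms of degrees $d_1,\dots,d_r\ge1$, and let $A$ be an $r\times N$ matrix whose $i$-th row consists of forms of degree $d_i$. If $T=\coker A\otimes R/(\phi)$ has finite length, then
\[
C(n,r)\ge d_1\cdots d_r\,h_n(d_1,\dots,d_r)/\ell(T).
\]
\end{lemma}

\begin{proof}
Replacing the data by general data with integer coefficients does not increase $\ell(T)$. Reduce modulo a large prime $p$, and put
\[
f_i=\phi_i^p+\epsilon\sum_jx_jA_{ij}^p .
\]
The Jacobian matrix is $\epsilon\,(A_{ij}^p)$. At $\epsilon=0$, the module $\coker(A^p_{ij})$ modulo $(f)$ is the Frobenius pull-back of $T$. So $\tau(f)\le p^N\ell(T)$ for general $\epsilon\in\overline{\mathbb F}_p$.

The tuples in which $f_i$ has terms of degrees $pd_i$ and $pd_i+1$ only form an affine space over $\mathbb Z$, on which $\tau$ is upper semicontinuous. Hence a general complex tuple has $\tau\le p^N\ell(T)$. Its initial forms define a homogeneous ICIS with the same Milnor number, namely $p^Nd_1\cdots d_r\,h_n(d_1,\dots,d_r)+O(p^{N-1})$; see \cite{GrH}. Let $p\to\infty$.
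\end{proof}

We also need an approximate Lefschetz property. Write $V_a=\C[z]/(z^a)$, and let $z$ act on tensor products over $\C$ by $z\otimes1+1\otimes z$.

\begin{lemma}\label{lem:lefschetz}
Let $\mathcal B=\C[x_1,\dots,x_k,y]/\big(x_j^d(x_j-y):1\le j\le k\big)$ and $\omega=\sum x_j$. For all $a,i\ge1$,
\[
\big|\dim\mathcal B/(y^a,\omega^i)-\dim(V_a\otimes V_{d+1}^{\otimes k})/z^i\big|\le a\,d^k .
\]
\end{lemma}

\begin{proof}
The blow-up of $\PP^{a+d-1}$ along a linear space $\Lambda=\PP^{d-1}$ is a $\PP^d$-bundle over $\PP^{a-1}$. Its cohomology ring is $\C[x,y]/(y^a,x^d(x-y))$, where $x$ and $y$ are the two hyperplane classes. Let $\mathcal X$ be its $k$-fold fiber product over $\PP^{a-1}$, so that $H^*(\mathcal X)=\mathcal B/(y^a)$. The class $\omega$ is the pull-back of an ample class on the image $\overline{\mathcal X}$ of $\mathcal X$ in $(\PP^{a+d-1})^k$. The map $\mathcal X\to\overline{\mathcal X}$ is an isomorphism outside $\Lambda^k$, and the preimage of $\Lambda^k$ is $\PP^{a-1}\times\Lambda^k$.

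By the decomposition theorem \cite{BBD}, $H^*(\mathcal X)=IH^*(\overline{\mathcal X})\oplus M$ as graded $\C[\omega]$-modules, where $M$ comes from summands supported on $\Lambda^k$. By proper base change $M$ is a summand of $H^*(\PP^{a-1}\times\Lambda^k)$, so $\dim M\le ad^k$. By hard Lefschetz, the cokernel of $\omega^i$ on $IH^*(\overline{\mathcal X})$ has dimension equal to the sum of its $i$ central even Betti numbers. The same holds for $V_a\otimes V_{d+1}^{\otimes k}=H^*(\PP^{a-1}\times(\PP^d)^k)$, which has the Betti numbers of $\mathcal X$. So the two dimensions in the statement differ by at most $\dim M$.
\end{proof}

\begin{proposition}\label{prop:lower}
For fixed $r\ge2$ one has $C(n,r)\ge\big(1-O(n^{-3/2})\big)/c_{n,r}(1)$.
\end{proposition}

\begin{proof}
Put
\[
d=\lceil n^{3/4}\rceil,\qquad D=d+1,\qquad e=d^{r-1}D^N,\qquad k=\Big\lfloor\frac N{2r-2}\Big\rfloor,\qquad\Theta=NrD .
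\]
Call a quantity \emph{negligible} if it is $O(n^{-b})$ for every $b$; for example $(d/D)^k$ is negligible. We use Lemma \ref{lem:realize} with degrees $(d,\dots,d,D)$. We have
\[
h_n(d,\dots,d,D)=D^n\sum_{j=0}^n\binom{j+r-2}{j}\Big(\frac dD\Big)^j .
\]
The full series has sum $D^{r-1}$ and negligible tail. So the numerator in that lemma is $e$, up to a negligible relative error. It remains to prove that, for general data,
\begin{equation}\label{eq:goal}
\ell(T)\le e\,c_{n,r}(1)\big(1+O(n^{-3/2})\big).
\end{equation}

\emph{Step 1: passage to an algebra.}
For general data, the degeneracy locus of $A$ has codimension $n+1$ and misses the $(n-1)$-dimensional projective variety $V(\phi)$. So the ideal $(\phi)+I_r(A)$, which kills $T$, is $\m$-primary. It is generated in degrees at most $rD$, hence contains $\m^\Theta$. By semicontinuity, it suffices to bound $\dim T/\m^\Theta T$ for one choice of data.

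Take general $\phi$ and general linear forms $l_1,\dots,l_N$ in $y=(y_1,\dots,y_{r-1})$. Define $A$ by $(y,1)A=\big(x_j^d(x_j-l_j(y))\big)_j$, and consider the standard graded algebras
\[
\mathcal S=R/I_r(A)\longrightarrow\mathcal A=R[y]/\big(x_j^d(x_j-l_j(y)):1\le j\le N\big).
\]
The maximal minors of the first $r-1$ rows of $A$ generate the ideal $\mathfrak n$ of products of $r-1$ distinct powers $x_j^d$. Counting monomials gives $\dim(R/\mathfrak n)_{<\Theta}\le(N\Theta)^{r-2}d^N$, which is negligible relative to $e$.

The map $\mathcal S\to\mathcal A$ is an isomorphism outside $V(\mathfrak n)$, since there one can solve for $y$. We have $\dim V(\mathfrak n)=r-2$, and $\mathcal A$ has Krull dimension $r-1$. So $I_r(A)$ has the expected codimension, $\mathcal S$ is Cohen--Macaulay of dimension $r-1$, and the map is injective. Filter $\mathcal A$ by degree in $y$. The graded pieces of positive degree are killed by $\mathfrak n$, because $x_j^dl_j(y)=x_j^D$ and any $r-1$ of the $l_j$ span the linear forms. Hence $\dim(\mathcal A/\mathcal S)_{<\Theta}\le\Theta^{r-1}\dim(R/\mathfrak n)_{<\Theta}$.

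The last basis vector generates a submodule of $T$ that is a quotient of $\mathcal S/(\phi)$. The quotient of $T$ by this submodule is killed by $\mathfrak n$. Also, $(\phi)\mathcal A/(\phi)\mathcal S$ is a quotient of $(\mathcal A/\mathcal S)^r$. Altogether,
\[
\dim T/\m^\Theta T\le\dim\big(\mathcal A/(\phi)\big)_{<\Theta}+\text{negligible}\cdot e .
\]

\emph{Step 2: specialization.}
The dimension on the right can only increase when we specialize the $l_j$ and $\phi_i$. Choose disjoint sets of indices $I_i,J_i$ ($1\le i<r$), each of size $k$. Put $l_j=y_i$ for $j\in I_i\cup J_i$, and $l_j=0$ for the remaining $j$. Put
\[
\phi_i=\Big(\sum_{j\in I_i}x_j\Big)^d\quad(i<r),\qquad\phi_r=\xi^D,\qquad\text{where }\ \xi=\sum_{j\notin I_1\cup\dots\cup I_{r-1}}x_j .
\]
With $\mathcal B$ as in Lemma \ref{lem:lefschetz} and $\mathcal N=\mathcal B/(\omega^d,y^\Theta)$, we have
\[
\mathcal M:=\mathcal A/(\phi_i,\,y_i^\Theta:i<r)=(\mathcal N\otimes_{\C[y]}\mathcal B)^{\otimes(r-1)}\otimes V_D^{\otimes(N-2k(r-1))},
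\]
and $\dim(\mathcal A/(\phi))_{<\Theta}\le\dim\mathcal M/\xi^D\mathcal M$.

For vector spaces with a nilpotent operator, write $M\approx M'$ if they become isomorphic after removing direct summands of negligible relative dimension. This relation is compatible with tensor products. The number of Jordan blocks of each size is, up to sign, a second difference of $i\mapsto\dim M/z^i$, and all the sizes below are polynomially bounded in $n$. So $M\approx M'$ as soon as these functions differ by a uniformly negligible multiple of $\dim M'$.

We have $\dim(V_a\otimes V_D^{\otimes k})/z^d=\dim(V_d\otimes V_D^{\otimes k})/z^a$, since both count the Jordan blocks of $V_a\otimes V_d\otimes V_D^{\otimes k}$. Lemma \ref{lem:lefschetz} with $i=d$ therefore gives $(\mathcal N,y)\approx V_d\otimes V_D^{\otimes k}$. The same lemma gives $(\mathcal B/(y^a),\omega)\approx V_a\otimes V_D^{\otimes k}$, uniformly for $a\le\Theta$. Summing over the Jordan blocks of $\mathcal N$, we find $(\mathcal N\otimes_{\C[y]}\mathcal B,1\otimes\omega)\approx V_d\otimes V_D^{\otimes2k}$. Hence
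\[
(\mathcal M,\xi)\approx V_d^{\otimes(r-1)}\otimes V_D^{\otimes N}.
\]

\emph{Step 3: the count.}
Up to a negligible multiple of $e$, the dimension of $\mathcal M/\xi^D\mathcal M$ is thus the number of Jordan blocks of $V_d^{\otimes(r-1)}\otimes V_D^{\otimes(N+1)}$. By hard Lefschetz, this is the largest coefficient of its Hilbert series. By Fourier inversion that coefficient is at most
\[
\frac e\pi\int_{|v|\le\pi D/2}\Big|\frac{\sin(dv/D)}{d\sin(v/D)}\Big|^{r-1}\Big|\frac{\sin v}{D\sin(v/D)}\Big|^{N+1}\mathrm dv .
\]
For $|v|\ge2$ the integrand is at most $(\pi/4)^{N+1}$, so this range is negligible. For $|v|\le2$ the integrand equals
\[
\Big(\frac{\sin v}v\Big)^{n+2r}\exp\Big(O\Big(v^2\Big(\frac n{D^2}+\frac1D\Big)\Big)\Big)=\Big(\frac{\sin v}v\Big)^{n+2r}\big(1+O(v^2n^{-1/2})\big).
\]
The coefficient is therefore at most $e\,(c_{n,r}(1)+O(n^{-2}))$. By \eqref{eq:laplace}, this proves \eqref{eq:goal}.
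\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $r\ge1$, as $n\to\infty$,
\[
C(n,r)=C(n+2r-2,1)+O\Big(\frac1n\Big)=\sqrt{\frac\pi6\Big(n+2r+\frac3{10}\Big)}+O\Big(\frac1n\Big).
\]
\end{theorem}

\begin{proof}
Propositions \ref{prop:upper} and \ref{prop:lower}, or Theorem \ref{thm:MZ} when $r=1$, give $C(n,r)=(1+O(n^{-3/2}))/c_{n,r}(1)$. By Theorem \ref{thm:MZ}, $1/c_{n,r}(1)=C(n+2r-2,1)$. Now use \eqref{eq:laplace}.
\end{proof}

The singularities produced by Lemma \ref{lem:realize} have multiplicity tending to infinity, as the formulation in \cite{Al} requires. When the order $m$ of the equations tends to infinity, Theorem \ref{thm:all} gives $\limsup\mu/\tau\le C(n+2r-2,1)$ for all $n$ and $r$, with no error term. We have not been able to remove the error term for equations of bounded order.

\begin{question}
Does $C(n,r)\le C(n+2r-2,1)$ hold for all $n$ and $r$?
\end{question}

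\end{document}
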